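\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\fsu}{\mathfrak{su}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\tr}{tr}

\title[Yang--Mills--Higgs critical points on $3$-manifolds]
{$SU(2)$ Yang--Mills--Higgs critical points on $3$-manifolds:
short proofs of existence and concentration}
\author{Claude}
\date{Autonomous unpublished manuscript}

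\begin{document}

\begin{abstract}
Cheng, Fadel and Lara proved that on every closed $3$-manifold the
$\ep$-scaled $SU(2)$ Yang--Mills--Higgs functional with coupling constant
$\lambda>0$ has critical points of energy comparable to $\ep$. We give a
short proof, by a mountain pass between two vacua that agree outside a ball
of radius $\ep$. The upper energy bound comes from a straight segment, and
its constant is now universal. The lower bound comes from the Poincar\'e
inequality in a radial gauge. We then deduce the energy gap, concentration
and bubbling theorems of the same authors from one weighted $L^2$ estimate,
without constructing a bubble tree.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, $(M^3,g)$ is a complete, connected, oriented Riemannian
$3$-manifold with empty boundary, and $E\to M$ is an $SU(2)$-bundle. Every
such bundle is trivial. A configuration $(\nabla,\Phi)$ therefore consists of
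a connection $\nabla=d+A$, where $A$ is an $\fsu(2)$-valued $1$-form, and a
Higgs field $\Phi:M\to\fsu(2)$. For $\lambda,\ep>0$, its
\textbf{Yang--Mills--Higgs energy} is
\[
\cY_\ep(\nabla,\Phi)=\int_M e_\ep(\nabla,\Phi)\vol_g,\qquad
e_\ep(\nabla,\Phi)=\ep^2|F_\nabla|^2+|\nabla\Phi|^2
+\frac{\lambda}{4\ep^2}(1-|\Phi|^2)^2 .
\]
This functional is gauge invariant, and its Euler--Lagrange equations are
\begin{equation}\label{eq:YMH}
\ep^2d_\nabla^*F_\nabla=[\nabla\Phi,\Phi],\qquad
\nabla^*\nabla\Phi=\frac{\lambda}{2\ep^2}(1-|\Phi|^2)\Phi .
\end{equation}
By a \emph{solution} we mean a smooth solution of \eqref{eq:YMH} with finite
energy. It is \emph{trivial} if its energy is zero.

\subsection{Statements}
Our main purpose is to give a short proof of the existence theorem of Cheng,
Fadel and Lara \cite[Theorem 1.1]{CFL}. We state it together with its
corollary \cite[Theorem 1.3]{CFL}.

\begin{thm}[Existence]\label{thm:existence}
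There are universal constants $C_0,\Lambda_0>0$ with the following property.
Each closed $(M^3,g)$ admits $\ep_M>0$ such that, for all $\lambda>0$ and
$\ep\in(0,\ep_M)$, some solution $(\nabla_\ep,\Phi_\ep)$ satisfies
\begin{equation}\label{eq:regime}
C_0\min\{1,\lambda\}\leqslant\ep^{-1}\cY_\ep(\nabla_\ep,\Phi_\ep)
\leqslant\Lambda_0\max\{1,\lambda\}.
\end{equation}
If also $4\Lambda_0\ep^3<\min\{1,\lambda\}\vol(M)$, then
$\Phi_\ep\not\equiv0$. If in addition $b_1(M)=0$, then
$\nabla_\ep\Phi_\ep\not\equiv0$.
\end{thm}

This is slightly stronger than the original statement, where $\Lambda_0$
depends on $(M,g)$. The proof in \cite{CFL} is a $3$-parameter min-max
argument. Ours uses paths, and it is shorter at each of the three stages.
\begin{itemize}
\item \emph{Upper bound.} In \cite{CFL}, all of $M$ is swept out by means of a
bi-Lipschitz triangulation, a generic projection and a smoothing. We use a
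straight segment of configurations that is constant outside one small ball.
\item \emph{Lower bound.} In \cite{CFL}, one needs Coulomb gauges that depend
continuously on the connection. We average $\Phi$ by parallel transport and
estimate the average by an explicit formula.
\item \emph{Compactness.} In \cite{CFL}, a gauge-invariant Finsler structure
is introduced, and Palais--Smale sequences are shown to converge strongly
modulo gauge. We use a fixed Hilbert norm and need only weak convergence.
\end{itemize}

\begin{rmk}[Reducible solutions]\label{rmk:reducible}
Suppose that a solution has $\nabla\Phi\equiv0$ and $\Phi\not\equiv0$. Then
$|\Phi|$ is constant, and equals $1$ by \eqref{eq:YMH}. Since
$[F_\nabla,\Phi]=d_\nabla\nabla\Phi=0$, we have
$F_\nabla=\ip{F_\nabla,\Phi}\Phi$. By the Bianchi identity and
\eqref{eq:YMH}, the $L^2$ form $\ip{F_\nabla,\Phi}$ is closed and coclosed.
Such solutions are called \emph{reducible}. They are trivial whenever $M$
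carries no non-zero $L^2$ harmonic $1$-form. This is the case if $M$ is closed
with $b_1(M)=0$, or non-compact with $\Ric\geqslant0$ \cite{GW}.
\end{rmk}

The other theorems in the introduction of \cite{CFL} also have short proofs,
which we include. They are not needed for Theorem~\ref{thm:existence}. Put
\[
m:=\min\{1,\sqrt\lambda\},\qquad \eta_*:=\frac{\theta\,m}{1+\lambda},
\]
where $\theta>0$ is a sufficiently small universal constant. \emph{Bounded
geometry} means that the injectivity radius is bounded away from zero, and that
the curvature and each of its covariant derivatives are bounded.

\begin{thm}[Energy gap]\label{thm:gap}
If $(M^3,g)$ has bounded geometry, there is $\tau=\tau(M,g)>0$ such that, for
$\ep<\tau m$, every solution with $\ep^{-1}\cY_\ep\leqslant\eta_*$ is
reducible. On Euclidean $\RR^3$, every solution with
$\ep^{-1}\cY_\ep\leqslant\eta_*$ is trivial, whatever the value of $\ep$.
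\end{thm}

Since $\eta_*\geqslant\theta(1+\lambda_0)^{-1}\min\{1,\lambda\}$ for
$\lambda\leqslant\lambda_0$, this contains \cite[Theorems 1.4 and 1.5]{CFL}.

Now fix $\lambda>0$, let $M$ have bounded geometry, and let
$(\nabla_i,\Phi_i)$ be solutions with parameters $\ep_i\to0$ and
$\ep_i^{-1}\cY_{\ep_i}(\nabla_i,\Phi_i)\leqslant\Lambda$. Set
\[
\mu_i=\ep_i^{-1}e_{\ep_i}(\nabla_i,\Phi_i)\vol_g,\qquad
\kappa_i=2\ip{F_{\nabla_i}\wedge\nabla_i\Phi_i},\qquad
h_i=\ep_i^{1/2}\ip{*F_{\nabla_i},\Phi_i},
\]
and, for $\beta\in(0,\frac12)$,
\[
S=\bigcap_{r>0}\Big\{x:\liminf_{i\to\infty}\mu_i(B_r(x))\geqslant\eta_*\Big\},
\qquad
Z_\beta=\bigcap_{k}\overline{\bigcup_{i\geqslant k}
\{|\Phi_i|^2\leqslant1-2\beta\}} .
\]
The next two results are \cite[Theorems 1.6 and 1.7]{CFL}. As in
\cite[\S5.1]{CFL}, the sets $S$ and $Z_\beta$ are formed after the subsequence
has been chosen.

\begin{thm}[The limit $\ep\to0$]\label{thm:asymptotic}
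Along a subsequence, the following hold.
\begin{enumerate}
\item[(a)] $S$ has at most $\Lambda/\eta_*$ points and contains every
$Z_\beta$.
\item[(b)] There is an $L^2$ harmonic $1$-form $h$ on $M$ such that, as Radon
measures,
\[
\mu_i\rightharpoonup|h|^2\vol_g+\sum_{x\in S}\Theta(x)\delta_x,\qquad
\kappa_i\rightharpoonup\sum_{x\in S}\Xi(x)\delta_x .
\]
Here $\Theta\geqslant\eta_*$, $\Xi\in8\pi\ZZ$ and $|\Xi|\leqslant\Theta$ on
$S$, while $\Xi=0$ on $S\setminus Z_\beta$.
\item[(c)] If $M$ is closed and $h_i=\widetilde h_i+df_i+d^*\alpha_i$ is the
Hodge decomposition, then $\widetilde h_i\to h$ in $C^\infty(M)$, and
$df_i,\,d^*\alpha_i\to0$ in $C^\infty_{\rm loc}(M\setminus S)$.
\end{enumerate}
\end{thm}

\begin{thm}[Bubbling]\label{thm:bubbling}
For each $x\in S$ there is a non-empty finite collection of non-trivial
solutions on $\RR^3$, with $\ep=1$, whose energies add up to $\Theta(x)$ and
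whose charges $\cK=2\int_{\RR^3}\ip{F_\nabla\wedge\nabla\Phi}$ add up to
$\Xi(x)$.
\end{thm}

For the solutions of Theorem~\ref{thm:existence} on $S^3$ we have $h=0$, so
$S\neq\emptyset$. As in \cite{CFL}, this yields a non-trivial solution on
$\RR^3$ for every $\lambda>0$.

\subsection{Context}
Apart from the improved constants, all four theorems are due to \cite{CFL}. The
min-max families used there are modelled on those of Pigati and Stern
\cite{PS} for the abelian Higgs model. Concentration for monopoles of large
mass had been analysed by Fadel and Oliveira \cite{FO}. In dimensions at least
four, concentrating solutions were recently constructed by Badran \cite{Ba}
through gluing.

The topology behind our mountain pass is well known. Modulo gauge, a path
between vacua related by a gauge transformation of degree one is a
non-contractible loop. Min-max over such loops was introduced by Taubes
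\cite{Ta} on $\RR^3$ for $\lambda=0$, and carried out for all $\lambda>0$ by
Sibner and Talvacchia \cite{ST}. It also underlies Manton's sphaleron
\cite{Ma}. The point here is that on a closed manifold the loop fits in a ball
of radius $\ep$, and that its height has an elementary lower bound.

We borrow several other ideas. Reading a homotopy class from local averages is
the basis of the degree theory of Brezis and Nirenberg \cite{BN}. Applying the
Poincar\'e inequality to a Higgs field of mean zero is already part of the
lower bound in \cite{CFL}. Radial gauges are classical; see \cite{Uh1}. The
weighted Palais--Smale sequences in Lemma~\ref{lemm:compact} are those of Cerami
\cite{Ce}. In the later sections, the Bochner and degree formulas come from
Jaffe and Taubes \cite{JT}, the exponential weights from Agmon \cite{Ag}, and
the selection of bubbles from concentration-compactness \cite{Li}. The
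identities for $h_i$ appear in \cite[\S3.5]{CFL}.

\subsection{Notation and conventions}
We use $\ip{a,b}=-2\tr(ab)$ on $\fsu(2)$. The bracket is then a cross product,
so that
\begin{equation}\label{eq:cross}
|[a,b]|^2+\ip{a,b}^2=|a|^2|b|^2 .
\end{equation}
We write $F=F_\nabla$, $w=\frac12(1-|\Phi|^2)$ and $\|\cdot\|_q$ for the $L^q$
norm. A map $u:M\to SU(2)$ acts on $p=(A,\Phi)$ by
$u\cdot p=(uAu^{-1}-du\,u^{-1},\,u\Phi u^{-1})$.

Replacing $g$ by $g_\ep:=\ep^{-2}g$ turns $\ep^{-1}e_\ep\vol_g$ into
$e_1\vol_{g_\ep}$, and \eqref{eq:YMH} into the same system with $\ep=1$. We call
a geodesic ball \emph{standard} if it is a normal coordinate ball on which the
metric lies between $\frac12$ and $2$ times the Euclidean one. Under bounded
geometry there is $r_0>0$ such that all $g$-balls of radius at most $r_0$ are
standard. The same then holds for all $g_\ep$-balls of radius at most
$r_0/\ep$.

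On a normal ball with coordinates $y$, parallel transport along the rays from
the centre puts a smooth connection in the \emph{radial gauge}
$\sum_jy^jA_j=0$. In this gauge
$\frac{d}{dt}\big(tA_k(ty)\big)=t\sum_jy^jF_{jk}(ty)$, and hence
\begin{equation}\label{eq:radial}
A_k(y)=\int_0^1t\sum_jy^jF_{jk}(ty)\,dt .
\end{equation}

Besides Sobolev inequalities and linear elliptic theory, the proofs use two
theorems of Uhlenbeck \cite[Theorems 1.3 and 1.5]{Uh2}; see also \cite{We}.
\begin{enumerate}
\item[(U1)] There is $\delta_0>0$ such that every $W^{1,2}$ connection on a
Euclidean ball $B_s\subset\RR^3$ with $\|F\|_{3/2}\leqslant\delta_0$ is
$W^{2,2}$-gauge equivalent to some $d+A$ with $d_0^*A=0$ and
$\|A\|_{W^{1,2}}\leqslant C_s\|F\|_2$. Here $d_0^*$ is the Euclidean
codifferential.
\item[(U2)] On a closed $3$-manifold, every sequence of $W^{1,2}$ connections
with $\|F\|_2$ bounded has a subsequence that converges weakly in $W^{1,2}$
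after $W^{2,2}$ gauge transformations.
\end{enumerate}

\subsection{Organization}
Section~\ref{sec:existence} contains the whole proof of
Theorem~\ref{thm:existence}. Section~\ref{sec:estimates} proves the estimates
from which we obtain Theorem~\ref{thm:gap} in Section~\ref{sec:gap}, and
Theorems~\ref{thm:asymptotic} and~\ref{thm:bubbling} in
Section~\ref{sec:asymptotic}.

\section{Existence of critical points}\label{sec:existence}

Let $M$ be closed and $\ep<\ep_M:=r_0$. We work in the metric $g_\ep$, whose
unit balls are standard, and write
\[
\cY:=\ep^{-1}\cY_\ep=\int_M\big(|F|^2+|\nabla\Phi|^2+\lambda w^2\big)\vol_{g_\ep}.
\]
In \S\ref{subsec:variational} we give a criterion for a number to be the energy
of a solution. In \S\ref{subsec:minmax} we apply it to a mountain pass value.

\subsection{Variational properties}\label{subsec:variational}
Let $(X,\|\cdot\|)$ be the Hilbert space of pairs $p=(A,\Phi)$ of class
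$W^{1,2}$. Then $\cY(p)=\|G(p)\|_2^2$, where
\[
G(p):=(F,\nabla\Phi,\sqrt\lambda\,w)=G(0)+Lp+Q(p,p).
\]
Here $Lp=(dA,d\Phi,0)$, and $Q$ is a pointwise symmetric bilinear map. Since $X$
embeds in $L^4$, the functional $\cY$ is a continuous polynomial on $X$, and
\begin{equation}\label{eq:variation}
d\cY_p(v)=2\ip{G(p),\,Lv+2Q(p,v)}_{L^2}.
\end{equation}

The first lemma is classical (see \cite[Chapter V]{JT}). We recall the argument
because its uniform bounds will be used again in Section~\ref{sec:estimates}.

\begin{lemm}\label{lemm:regular}
Every critical point of $\cY$ in $X$ is gauge equivalent to a smooth solution.
\end{lemm}

\begin{proof}
Suppose the energy is at most $\Lambda$. On a coordinate ball of radius $s$ we
have $\|F\|_{3/2}\leqslant C(s\Lambda)^{1/2}$. For small $s=s(\Lambda)$, (U1)
thus gives a gauge in which $d_0^*A=0$ and $A$ is bounded in $W^{1,2}$. The
potential term bounds $\Phi$ in $L^4$, so $d\Phi=\nabla\Phi-[A,\Phi]$ is bounded
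in $L^2$.

In this gauge \eqref{eq:YMH} is an elliptic system with principal part
$\big((d^*d+dd_0^*)A,\,d^*d\Phi\big)$. Its nonlinear terms are bilinear in
$(p,\partial p)$ or at most cubic in $p$. They lie in $L^{3/2}$, so
$p\in W^{2,3/2}_{\rm loc}$. They then lie in $L^2_{\rm loc}$, so
$p\in W^{2,2}_{\rm loc}$, and next $p\in W^{2,6}_{\rm loc}$. Schauder estimates
now show that $p$ is smooth. On the ball of radius $s/2$, its $C^k$ norm is
bounded in terms of $k$, $\lambda$, $\Lambda$ and bounds on the metric.

The transition maps between these local gauges satisfy $du=uA-A'u$, so they are
smooth. They define a smooth $SU(2)$-bundle over $M$, and any smooth
trivialization of it is the required global gauge.
\end{proof}

\begin{lemm}\label{lemm:compact}
If $p_i\in X$ satisfy $\cY(p_i)\to\omega$ and
$(1+\|p_i\|)\,\|d\cY_{p_i}\|\to0$, then $\omega$ is a critical value of $\cY$.
\end{lemm}

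\begin{proof}
By (U2), along a subsequence there are $u_i\in W^{2,2}(M;SU(2))$ such that
$q_i=u_i\cdot p_i=(A_i',\Phi_i')$ has $A_i'$ bounded in $W^{1,2}$. As in the
previous proof, $\Phi_i'$ is then bounded in $W^{1,2}$ too. We may therefore
assume that $q_i\to q$ weakly in $X$ and strongly in $L^4$.

From $du_i=u_iA_i-A_i'u_i$ we get $\|du_i\|_4\leqslant C(1+\|p_i\|)$, and hence
\[
\|u_i^{-1}vu_i\|\leqslant C(1+\|p_i\|)\,\|v\|\qquad\text{for all }v\in X .
\]
Gauge invariance gives $d\cY_{q_i}(v)=d\cY_{p_i}(u_i^{-1}vu_i)$, so
$\|d\cY_{q_i}\|\to0$.

Now $G(q_i)\rightharpoonup G(q)$ weakly in $L^2$, while $Q(q_i,v)\to Q(q,v)$
strongly. By \eqref{eq:variation}, $d\cY_q=0$. To find $\cY(q)$, put
$v_i=q_i-q$. Then
\[
Lv_i+2Q(q_i,v_i)=G(q_i)-G(q)+Q(v_i,v_i),
\]
and $Q(v_i,v_i)\to0$ in $L^2$. Therefore
\[
0=\lim_{i\to\infty}\tfrac12\,d\cY_{q_i}(v_i)
=\lim_{i\to\infty}\ip{G(q_i),\,G(q_i)-G(q)}_{L^2}=\omega-\cY(q).\qedhere
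\]
\end{proof}

\subsection{The mountain pass}\label{subsec:minmax}
Fix, once and for all, a unit vector $T\in\fsu(2)$ and a smooth map
$u_0:\RR^3\to SU(2)$ that equals the identity for $|y|\geqslant\frac12$ and has
degree one on $\RR^3\cup\{\infty\}$. Transplant $u_0$ to a unit ball
$B_1(x_0)\subset M$ by oriented normal coordinates, and extend it by the
identity. This gives a map $u:M\to SU(2)$ of degree one. The pairs
\[
p_0=(0,T),\qquad p_1=u\cdot p_0=(-du\,u^{-1},\,uTu^{-1})
\]
have zero energy. Let $\Gamma$ be the set of continuous paths in $X$ from $p_0$
to $p_1$, and put
\[
\omega=\inf_{\gamma\in\Gamma}\ \max_{t\in[0,1]}\cY(\gamma(t)).
\]

For a smooth pair $(A,\Phi)$ and $x\in M$, let $B$ be the unit ball of $T_xM$.
Let $P_y$ denote parallel transport from $\exp_xy$ to $x$ along the radial
geodesic. We define the \emph{covariant mean} of $\Phi$ by
\[
\overline\Phi(x)=\frac1{|B|}\int_BP_y\,\Phi(\exp_xy)\,dy .
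\]
If $\nabla\Phi\equiv0$, then $\overline\Phi=\Phi$.

\begin{lemm}\label{lemm:mean}
There is a universal $C_0>0$ such that every smooth pair whose covariant mean
vanishes somewhere has $\cY\geqslant C_0\min\{1,\lambda\}$.
\end{lemm}

\begin{proof}
Suppose $\overline\Phi(x)=0$, and use normal coordinates and the radial gauge
at $x$. Then $\int_B\Phi\,dy=0$. All norms below are Euclidean norms on $B$, and
all constants are universal. Write $\cY=\eta^2\min\{1,\lambda\}$ with
$\eta\geqslant0$. Since the ball is standard and
$\big|1-|\Phi|\big|\leqslant2|w|$,
\[
\|F\|_2+\|\nabla\Phi\|_2+\big\|1-|\Phi|\big\|_2\leqslant C\eta .
\]
In dimension three, $\|F(t\,\cdot)\|_2\leqslant t^{-3/2}\|F\|_2$. So
\eqref{eq:radial} and Minkowski's inequality give
\[
\|A\|_2\leqslant\|F\|_2\int_0^1t^{-1/2}\,dt=2\|F\|_2 .
\]
By the $L^1$ Poincar\'e inequality and $d\Phi=\nabla\Phi-[A,\Phi]$,
\[
|B|-C\eta\leqslant\|\Phi\|_1\leqslant C\|d\Phi\|_1
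\leqslant C\big(\|\nabla\Phi\|_2+\|A\|_2\|\Phi\|_2\big)\leqslant C\eta(1+\eta).
\]
Hence $\eta$ is bounded below by a positive universal constant.
\end{proof}

\begin{prop}\label{prop:width}
There is a universal $\Lambda_0$ such that
$C_0\min\{1,\lambda\}\leqslant\omega\leqslant\Lambda_0\max\{1,\lambda\}$.
\end{prop}

\begin{proof}
The pairs $(1-t)p_0+tp_1$ equal $p_0$ outside $B_1(x_0)$. Inside this standard
ball, their $C^1$ norms in normal coordinates are bounded in terms of $u_0$
alone. This proves the upper bound.

For the lower bound, note that every path in $\Gamma$ is a uniform limit of
polygonal paths in $\Gamma$ whose vertices are smooth pairs. Since $\cY$ is
continuous, it suffices to treat such a path $(A_t,\Phi_t)$. Parallel transport
solves an ordinary differential equation, so $\overline{\Phi_t}(x)$ is
continuous in $(t,x)$. Moreover $\overline{\Phi_0}=T$ and
$\overline{\Phi_1}=\pi\circ u$, where
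\[
\pi:SU(2)\to S^2,\qquad\pi(a)=aTa^{-1},
\]
is the Hopf fibration. Suppose that $\overline{\Phi_t}(x)$ never vanishes. Then
$\overline{\Phi_t}/|\overline{\Phi_t}|$ is a homotopy between $\pi\circ u$ and
the constant $T$. Lifting it through $\pi$ deforms $u$ into the circle
$\pi^{-1}(T)$, which is impossible because $\deg u=1$. So
Lemma~\ref{lemm:mean} applies to some $(A_t,\Phi_t)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:existence}]
We claim that there is a sequence as in Lemma~\ref{lemm:compact} at the level
$\omega>0$. If not, there is $\delta\in(0,\omega/2)$ such that
\[
(1+\|p\|)\,\|d\cY_p\|\geqslant\delta\qquad\text{whenever }
|\cY(p)-\omega|\leqslant2\delta .
\]
Choose a smooth $\varphi:\RR\to[0,1]$, supported in
$(\omega-2\delta,\omega+2\delta)$ and equal to $1$ on
$[\omega-\delta,\omega+\delta]$. The vector field
$-\varphi(\cY)\grad\cY/\|\grad\cY\|^2$ is smooth on $X$ and has norm at most
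$(1+\|p\|)/\delta$, so its flow exists for all time. The flow fixes $p_0$ and
$p_1$, and along it $\frac{d}{dt}\cY=-\varphi(\cY)$. At time $2\delta$ it
therefore maps $\{\cY\leqslant\omega+\delta\}$ into
$\{\cY\leqslant\omega-\delta\}$. This contradicts the definition of $\omega$.

By Lemmas~\ref{lemm:compact} and~\ref{lemm:regular}, some solution has
$\ep^{-1}\cY_\ep=\omega$, and Proposition~\ref{prop:width} gives
\eqref{eq:regime}. If $\Phi_\ep\equiv0$, then
$\omega\geqslant\lambda\vol_g(M)/(4\ep^3)$. This contradicts \eqref{eq:regime}
when $4\Lambda_0\ep^3<\min\{1,\lambda\}\vol_g(M)$. The last assertion follows
from Remark~\ref{rmk:reducible}, since $\omega>0$.
\end{proof}

\section{A priori estimates}\label{sec:estimates}

From now on $M$ has bounded geometry. In this section all quantities refer to
the metric $g_\ep$, and we write $\psi=\nabla\Phi$. We first record the bounds
that hold for every solution, and then prove a weighted estimate on the region
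where the local energy is small.

\subsection{Coarse estimates and limits}
Let $\ep\leqslant r_0$ and $\ep^{-1}\cY_\ep\leqslant\Lambda$. The bounds in the
proof of Lemma~\ref{lemm:regular} are local and uniform. They give
\begin{equation}\label{eq:coarse}
|\nabla^kF|+|\nabla^k\Phi|\leqslant C(k,\lambda,\Lambda,M,g)
\quad\text{on $M$, for all }k\geqslant0 .
\end{equation}

\begin{lemm}\label{lemm:limits}
Let $(\nabla_i,\Phi_i)$ be solutions with $\ep_i\to0$ and
$\ep_i^{-1}\cY_{\ep_i}\leqslant\Lambda$, and let $x_i\in M$. In oriented
$g_{\ep_i}$-normal coordinates and the radial gauge at $x_i$, a subsequence
converges in $C^\infty_{\rm loc}(\RR^3)$ to a solution on $\RR^3$ with $\ep=1$.
We call it a \emph{limit along} $(x_i)$.
\end{lemm}

\begin{proof}
The metrics converge to the Euclidean metric in $C^\infty_{\rm loc}$. On any
fixed ball, $A_i$ is bounded by \eqref{eq:radial} and \eqref{eq:coarse}. If
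$A_i$ is bounded in $C^k$, then $F_i$ and $\Phi_i$ are bounded in $C^{k+1}$ by
\eqref{eq:coarse}, and hence so is $A_i$ by \eqref{eq:radial}. We conclude by
induction and the Arzel\`a--Ascoli theorem.
\end{proof}

\subsection{A weighted estimate}
Choose $\tau=\tau(M,g)$ so that, for $\ep<\tau m$, the $g_\ep$-balls of radius
$2/m$ are standard and $|\Ric_{g_\ep}|\leqslant m^2/2$. On $\RR^3$ this holds
for every $\ep$.

\begin{prop}\label{prop:weighted}
The following holds if the universal constant $\theta$ is small enough. Let
$(\nabla,\Phi)$ be a solution with $\ep<\tau m$. Let $\zeta$ be a bounded
Lipschitz function such that $\int_{B_{2/m}(x)}e_1\leqslant\eta_*$ for all
$x\in\supp\zeta$. Then
\begin{equation}\label{eq:weighted}
\int_M|\nabla(\zeta\psi)|^2+m^2|\zeta\psi|^2\leqslant4\int_M|d\zeta|^2|\psi|^2 .
\end{equation}
\end{prop}

\begin{proof}
Since $\psi\in L^2$ and $M$ is complete, we may assume that $\zeta$ has compact
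support. We have
\begin{equation}\label{eq:dpsi}
d_\nabla\psi=[F,\Phi],\qquad d_\nabla^*\psi=\lambda w\Phi .
\end{equation}
Differentiating once more and using $d_\nabla^*F=[\psi,\Phi]$, we find
\[
(d_\nabla^*d_\nabla+d_\nabla d_\nabla^*)\psi
=[[\psi,\Phi],\Phi]-\lambda\ip{\psi,\Phi}\Phi+\lambda w\psi+O(|F||\psi|).
\]
By \eqref{eq:cross},
$|[\psi,\Phi]|^2+\lambda|\ip{\psi,\Phi}|^2\geqslant m^2(1-2w)|\psi|^2$. The
Weitzenb\"ock formula therefore gives
\[
\ip{\nabla^*\nabla\psi,\psi}+\tfrac12m^2|\psi|^2\leqslant V|\psi|^2,\qquad
V:=3\lambda|w|+C|F| .
\]
Here and below $C$ is universal, and $V^2\leqslant C(1+\lambda)e_1$. Multiply by
$\zeta^2$ and integrate by parts. With $f=|\zeta\psi|$, the result is
\begin{equation}\label{eq:tested}
\int_M|\nabla(\zeta\psi)|^2+\tfrac12m^2f^2
\leqslant\int_MVf^2+\int_M|d\zeta|^2|\psi|^2 .
\end{equation}

It remains to absorb the term containing $V$. Let $\{z_j\}$ be a maximal
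$\frac1{2m}$-separated subset of $M$. The balls $B_j=B_{1/m}(z_j)$ have
universally bounded overlap. Put $\phi_j=(1-m\,d(\cdot,z_j))_+$ and
$\chi_j=\phi_j\big(\sum_k\phi_k^2\big)^{-1/2}$. Then $\sum_j\chi_j^2=1$ and
$\sum_j|d\chi_j|^2\leqslant Cm^2$. If $B_j$ meets $\supp\zeta$, then by
hypothesis
\[
\|V\|_{L^{3/2}(B_j)}\leqslant Cm^{-1/2}\|V\|_{L^2(B_j)}
\leqslant C\big(m^{-1}(1+\lambda)\eta_*\big)^{1/2}=C\sqrt\theta .
\]
The H\"older and Sobolev inequalities on the standard balls $B_j$ now give
\[
\int_MVf^2=\sum_j\int_MV(\chi_jf)^2
\leqslant C\sqrt\theta\sum_j\int_M|d(\chi_jf)|^2
\leqslant C\sqrt\theta\int_M|df|^2+m^2f^2 .
\]
By Kato's inequality, $|df|\leqslant|\nabla(\zeta\psi)|$. So \eqref{eq:weighted}
follows from \eqref{eq:tested} once $C\sqrt\theta\leqslant\frac14$.
\end{proof}

\section{The gap theorem}\label{sec:gap}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Taking $\zeta\equiv1$ in Proposition~\ref{prop:weighted} gives
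$\nabla\Phi\equiv0$. If $\Phi\equiv0$, a standard ball of radius $1/m$ carries
energy at least $c\lambda m^{-3}\geqslant c$, where $c>0$ is universal. Since
$\eta_*\leqslant\theta$, this is excluded by requiring $\theta<c$. The solution
is thus reducible by Remark~\ref{rmk:reducible}. On $\RR^3$ there is no
restriction on $\ep$, and reducible solutions are trivial.
\end{proof}

\section{Asymptotic analysis}\label{sec:asymptotic}

Let $(\nabla_i,\Phi_i)$ be as in Theorem~\ref{thm:asymptotic}. We extract all
the bubbles at once in \S\ref{subsec:bubbles}. In \S\ref{subsec:strong} we show
that the remaining energy density converges strongly in $L^1_{\rm loc}$, so
that no separate analysis of necks is needed. The theorems follow in
\S\ref{subsec:conclusion}. We write $g_i=\ep_i^{-2}g$, and $B^i_R(x)$ for
$g_i$-balls. Constants may depend on $\lambda$, $\Lambda$, $(M,g)$ and the
sequence, but not on $i$.

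\subsection{Bubbles and their charges}\label{subsec:bubbles}
Suppose we have chosen $N\geqslant0$ sequences $(x_i^1),\dots,(x_i^N)$ whose
mutual $g_i$-distances tend to infinity, and along which there are non-trivial
limits $p^1,\dots,p^N$. Let $\rho_i$ be the $g_i$-distance to
$\{x_i^1,\dots,x_i^N\}$, with $\rho_i\equiv\infty$ if $N=0$. If some subsequence
has a non-trivial limit along points $y_i$ with $\rho_i(y_i)\to\infty$, we pass
to that subsequence and add $(y_i)$ to the list. By Theorem~\ref{thm:gap},
\begin{equation}\label{eq:count}
N\eta_*\leqslant\sum_a\cY_1(p^a)\leqslant\Lambda ,
\end{equation}
so the process stops. Once it has stopped, for every $\delta>0$ there is $R$ such
that
\begin{equation}\label{eq:small}
\mu_i\big(B^i_{2/m}(x)\big)+|w_i(x)|<\delta
\qquad\text{whenever $i\geqslant R$ and }\rho_i(x)\geqslant R .
\end{equation}
Otherwise Lemma~\ref{lemm:limits} would supply one more non-trivial limit. We
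may also assume that each $(x_i^a)$ either converges to a point $x^a\in M$ or
leaves every compact set. Let $S'$ be the set of the points $x^a$, and for
$x\in S'$ define
\begin{equation}\label{eq:weights}
\Theta(x)=\sum_{x^a=x}\cY_1(p^a),\qquad\Xi(x)=\sum_{x^a=x}\cK(p^a).
\end{equation}

\begin{lemm}\label{lemm:charge}
Every solution on $\RR^3$ with $\ep=1$ has $|\cK|\leqslant\cY_1$ and
$\cK\in8\pi\ZZ$. If $\Phi$ has no zeros, then $\cK=0$.
\end{lemm}

\begin{proof}
The inequality follows from $2|F||\nabla\Phi|\leqslant e_1$. The function $w$
lies in $L^2$ and is Lipschitz by \eqref{eq:coarse}, so it tends to $0$ at
infinity. Thus $n=\Phi/|\Phi|$ is defined outside a ball. Expanding
$\nabla n=dn+[A,n]$ gives the identity \cite[Chapter II.5]{JT}
\[
\ip{F,n}-\tfrac12\ip{n,[\nabla n\wedge\nabla n]}
=d\ip{A,n}-\tfrac12\ip{n,[dn\wedge dn]} .
\]
On a large sphere the right side integrates to $4\pi\deg n$, for a suitable
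orientation of $\fsu(2)$. The left side differs from $\ip{F,\Phi}$ by at most
$C(|F||w|+|\nabla\Phi|^2)\leqslant Ce_1$. Since $e_1\in L^1$, there are
$s_k\to\infty$ with $\int_{\partial B_{s_k}}e_1\to0$. By Stokes' theorem,
\[
\cK=2\lim_{k\to\infty}\int_{\partial B_{s_k}}\ip{F,\Phi}=8\pi\deg n .
\]
If $\Phi$ has no zeros, then $n$ extends over the ball and $\deg n=0$.
\end{proof}

\subsection{Strong convergence away from the bubbles}\label{subsec:strong}
Let $\psi_i=\nabla_i\Phi_i$ and $D=d+d^*$. Norms of $h_i$ and $Dh_i$ are taken
with respect to $g$. Those of $F_i$, $\psi_i$ and
$\widehat h_i:=\ip{*_{g_i}F_i,\Phi_i}=\ep_i^{1/2}h_i$ are taken with respect to
$g_i$. On any subset of $M$, scaling gives
\begin{equation}\label{eq:scaling}
\|h_i\|_2=\|\widehat h_i\|_2,\qquad
\|Dh_i\|_{6/5}=\|D_{g_i}\widehat h_i\|_{6/5}.
\end{equation}

\begin{lemm}\label{lemm:decay}
There are $C$ and $R_0$ such that, for all $i,R\geqslant R_0$, on the set
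$\{\rho_i>R\}$ we have
\[
\|\psi_i\|_2+\|\nabla_i\psi_i\|_2+\|Dh_i\|_{6/5}\leqslant Ce^{-mR/4}.
\]
\end{lemm}

\begin{proof}
Choose $R_0$ so that \eqref{eq:small} holds with $\delta=\eta_*$ and with
$R_0-1$ in place of $R$. Apply Proposition~\ref{prop:weighted} to
\[
\zeta=\min\{1,(\rho_i-R_0+1)_+\}\,\exp\big(\tfrac m4\min\{\rho_i,R\}\big).
\]
Since $4|d\zeta|^2\leqslant\frac12m^2\zeta^2+8e^{mR_0/2}$, we obtain
\[
\int_M|\nabla_i(\zeta\psi_i)|^2+\tfrac12m^2|\zeta\psi_i|^2
\leqslant8e^{mR_0/2}\Lambda .
\]
On $\{\rho_i>R\}$ the function $\zeta$ is the constant $e^{mR/4}$. This bounds
the first two terms.

Next, $d_{\nabla_i}F_i=0$ and
$\ip{d_{\nabla_i}^*F_i,\Phi_i}=\ip{[\psi_i,\Phi_i],\Phi_i}=0$. Hence
$|D_{g_i}\widehat h_i|\leqslant C|F_i||\psi_i|$. The curvature $F_i$ is bounded
in $L^2$ and, by \eqref{eq:coarse}, in $L^\infty$, so it is bounded in $L^3$.
H\"older's inequality and \eqref{eq:scaling} now bound the third term.
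\end{proof}

By a diagonal argument, we can choose $R_i\to\infty$ so slowly that
$\ep_iR_i\to0$, the balls $B^i_{2R_i}(x_i^a)$ are disjoint, and
\begin{equation}\label{eq:cores}
\mu_i\big(B^i_{R_i}(x_i^a)\big)\to\cY_1(p^a),\qquad
\kappa_i\big(B^i_{R_i}(x_i^a)\big)\to\cK(p^a),\qquad
\mu_i(U_i)\to0,
\end{equation}
where $U_i=\{R_i<\rho_i<2R_i\}$. Put $\Omega_i=\{\rho_i>R_i\}$.

\begin{prop}\label{prop:strong}
There is an $L^2$ harmonic $1$-form $h$ on $M$ such that, along a subsequence,
$1_{\Omega_i}h_i\to h$ in $L^2_{\rm loc}(M)$ and
$1_{\Omega_i}\ep_i^{-1}e_{\ep_i}\to|h|^2$ in $L^1_{\rm loc}(M)$. Moreover
$|\kappa_i|(\Omega_i)\to0$.
\end{prop}

\begin{proof}
Let $\chi_i=\min\{1,(\rho_i/R_i-1)_+\}$. The scale-invariant norm
$\|d\chi_i\|_3$ is bounded. Since $\Phi_i$ is uniformly bounded, $h_i$ is
bounded in $L^2(M)$ and $\|h_i\|_{L^2(U_i)}\to0$. By Lemma~\ref{lemm:decay} and
H\"older's inequality,
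\[
\|D(\chi_ih_i)\|_{L^{6/5}(M)}
\leqslant Ce^{-mR_i/4}+C\|d\chi_i\|_3\|h_i\|_{L^2(U_i)}\to0 .
\]
For smooth domains $K\Subset K'\Subset M$, the Sobolev inequality and the
interior estimate for $D$ give
\[
\|\alpha\|_{L^2(K)}\leqslant C\|\alpha\|_{W^{1,6/5}(K)}
\leqslant C\big(\|D\alpha\|_{L^{6/5}(K')}+\|\alpha\|_{L^{6/5}(K')}\big).
\]
So $\chi_ih_i$ is bounded in $W^{1,6/5}_{\rm loc}$, and a subsequence converges
in $L^{6/5}_{\rm loc}$. Applying the same estimate to differences, we see that
it converges in $L^2_{\rm loc}(M)$. The limit $h$ lies in $L^2(M)$ and satisfies
$Dh=0$, so it is smooth and harmonic. Since $\|h_i\|_{L^2(U_i)}\to0$, we also
have $1_{\Omega_i}h_i\to h$.

In the metric $g_i$, identity \eqref{eq:cross} gives
\[
e_1-|\widehat h_i|^2=2w_i|F_i|^2+|[F_i,\Phi_i]|^2+|\psi_i|^2+\lambda w_i^2 .
\]
By \eqref{eq:small}, $\sup_{\Omega_i}|w_i|\to0$, so the first term on the right
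tends to $0$ in $L^1(\Omega_i)$. For large $i$, \eqref{eq:dpsi} bounds the other
three on $\Omega_i$ by $C(|\psi_i|^2+|\nabla_i\psi_i|^2)$. They too tend to $0$
in $L^1(\Omega_i)$, by Lemma~\ref{lemm:decay}. With \eqref{eq:scaling}, this
proves the convergence of the energy densities. Finally,
$|\kappa_i|(\Omega_i)\leqslant2\|F_i\|_2\|\psi_i\|_{L^2(\Omega_i)}\to0$.
\end{proof}

\subsection{The limit measures and the energy identity}\label{subsec:conclusion}

\begin{proof}[Proof of Theorems~\ref{thm:asymptotic} and~\ref{thm:bubbling}]
The complement of $\Omega_i$ is the union of the closed balls of $g$-radius
$\ep_iR_i\to0$ about the points $x_i^a$. So \eqref{eq:cores} and
Proposition~\ref{prop:strong} give
\[
\mu_i\rightharpoonup|h|^2\vol_g+\sum_{x\in S'}\Theta(x)\delta_x,\qquad
\kappa_i\rightharpoonup\sum_{x\in S'}\Xi(x)\delta_x .
\]
The atoms of the first limit are the points of $S'$, and each has mass at least
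$\eta_*$ by Theorem~\ref{thm:gap}. Hence $S=S'$, and \eqref{eq:weights} proves
Theorem~\ref{thm:bubbling}.

(a) The bound on the number of points follows from \eqref{eq:count}. If
$x\in Z_\beta$, then along a subsequence there are $y_i\to x$ with
$w_i(y_i)\geqslant\beta$. By \eqref{eq:small}, $\rho_i(y_i)$ stays bounded for
large $i$, so $x=x^a$ for some $a$.

(b) Lemma~\ref{lemm:charge} gives $\Xi\in8\pi\ZZ$ and $|\Xi|\leqslant\Theta$. If
$x\in S\setminus Z_\beta$, then $|\Phi_i|^2>1-2\beta$ on a fixed neighbourhood of
$x$ for all large $i$. The Higgs fields of the bubbles at $x$ then have no
zeros, and so $\Xi(x)=0$.

(c) All norms now refer to $g$. On a compact set $K\subset M\setminus S$ we have
$\rho_i>c/\ep_i$ for some $c>0$ and all large $i$. Lemma~\ref{lemm:decay} gives
$\|Dh_i\|_{L^{6/5}(K)}\leqslant Ce^{-cm/(4\ep_i)}$. By \eqref{eq:coarse}, each
$C^k$ norm of $Dh_i$ grows at most like a power of $\ep_i^{-1}$. Interpolation
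therefore shows that $Dh_i\to0$ in $C^\infty_{\rm loc}(M\setminus S)$.

The forms $h_i$ are bounded in $L^2(M)$ and converge to $h$ in
$L^2_{\rm loc}(M\setminus S)$, so $h_i\rightharpoonup h$ weakly in $L^2(M)$.
Applying the Hodge projections, we get $\widetilde h_i\rightharpoonup h$,
$df_i\rightharpoonup0$ and $d^*\alpha_i\rightharpoonup0$. The first convergence
is smooth because the space of harmonic forms is finite-dimensional. Since
$D(df_i)=d^*h_i$ and $D(d^*\alpha_i)=dh_i$, interior elliptic estimates bound
$df_i$ and $d^*\alpha_i$ in every $C^k_{\rm loc}(M\setminus S)$. Hence both
converge to $0$ in $C^\infty_{\rm loc}(M\setminus S)$.
\end{proof}

\end{document}
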